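\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathbf d}
\newcommand{\rr}{\mathbf r}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\KK}{\mathcal K}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title{Homogeneity of Clifford and Bisimple Inverse Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable inverse semigroup is homogeneous if each isomorphism between two of its finitely generated inverse subsemigroups is the restriction of an automorphism. Quinn-Gregson showed that such a semigroup is Clifford or bisimple, and classified the periodic commutative ones. We classify all homogeneous Clifford semigroups modulo homogeneous groups, assuming neither periodicity nor commutativity. This completes, and corrects, the classification in the commutative case. We then show that non-Clifford examples exist, that each is congruence-free and has the universal semilattice of idempotents, and that its isomorphisms between finitely generated inverse subsemigroups are all inner. Finally, we prove that the non-Clifford examples are not determined by their idempotents and maximal subgroups.
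\end{abstract}

\maketitle

\section{Introduction}

A countable structure is \emph{homogeneous} when each isomorphism between two finitely generated (f.g.) substructures is the restriction of an automorphism. Homogeneous semilattices were classified by Droste, Kuske and Truss \cite{DKT}, and homogeneous abelian and finite groups by Cherlin and Felgner \cite{CF,CF2}. No list of all homogeneous groups is known, so for semigroups one asks for a classification modulo groups. Quinn-Gregson obtained this for bands \cite{Qband} and for completely simple semigroups \cite{Qcs}. The universal inverse semigroup of Dolinka and Gray \cite{DG} has only a weaker form of homogeneity.

We study inverse semigroups in the signature of multiplication and inversion, and call a homogeneous one a \emph{HIS}. The closest earlier work is \cite{Q}. There it is shown that a HIS is Clifford or bisimple, the periodic Clifford case is reduced to that of surjective connecting morphisms, and the periodic commutative HISs are classified. The non-commutative surjective case and one non-periodic commutative case are left open, as is the existence of a bisimple HIS other than a group.

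Our first aim is to settle the Clifford case in full. A Clifford HIS which is not a group is determined by its semilattice $Y$, its maximal subgroup $G$, the image $I$ of its connecting morphisms and the union $T$ of their kernels. We find exactly which quadruples $(Y,G,I,T)$ occur (Theorem~\ref{main}). Our second aim is to decide whether the remaining HISs can be classified by the same data. Every countable inverse semigroup embeds in one of them (Proposition~\ref{exist}), and they are all congruence-free with the same semilattice of idempotents (Theorem~\ref{nonclifford}). Nevertheless the answer is negative: there are $2^{\aleph_0}$ groups each of which is the maximal subgroup of two non-isomorphic non-Clifford HISs (Theorem~\ref{two}). We do not obtain a list of the non-Clifford HISs.

Sections 2 and 3 collect what we need about inverse semigroups and homogeneity. Section 4 contains the classification of Clifford HISs. In Section 5 we specialise it to commutative semigroups, where it reveals a family missing from \cite{Q}. Section 6 deals with the bisimple case. Together these answer Open Problems 1, 2 and 4 of \cite{Q}. All structures are countable, and references to \cite{Q} follow the arXiv version.

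\section{Background on inverse semigroups}

We refer to \cite[Chapters 4 and 5]{Howie} for the basic theory. Let $S$ be an inverse semigroup, with semilattice of idempotents $E(S)$ and natural order $\leq$. We write $\dd(s)=ss^{-1}$, $\rr(s)=s^{-1}s$ and $a^s=s^{-1}as$, and $\gen X$ for the inverse subsemigroup generated by $X$. The maximal subgroup with identity $e$ is $S_e$, and a \emph{group element} is a member of some $S_e$. The semigroup is \emph{bisimple} if for all $e,f\in E(S)$ some $x$ has $\dd(x)=e$ and $\rr(x)=f$. If $\rr(x)<\dd(x)$ then $\gen x$ is the bicyclic monoid, with $x$ as its standard generator.

An idempotent-separating congruence relates only elements with the same $\dd$ and the same $\rr$. The largest one, $\mu$, relates $a$ and $b$ if and only if $aga^{-1}=bgb^{-1}$ for all $g\in E(S)$.

We call $S$ \emph{Clifford} if its idempotents are central. Then $S$ is the union of the groups $S_e$, and its multiplication is determined by the \emph{connecting morphisms} $S_e\to S_f$, $g\mapsto gf$, for $f<e$. We say that $g$ is a \emph{lift} of $gf$, and that $f$ \emph{kills} $g$ if $gf=f$. A f.g. Clifford semigroup has finitely many idempotents and f.g. maximal subgroups.

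\begin{theorem}[Hall \cite{Hall75}]\label{hall}
Let $B_1$ and $B_2$ be inverse semigroups meeting in a common inverse subsemigroup $A$. Then they embed in the inverse semigroup free product with amalgamation $B_1*_AB_2$, and their images meet in $A$.
\end{theorem}

An \emph{$S$-set} is a set on which $S$ acts on the right by partial bijections. A \emph{morphism} of $S$-sets is a map $\lambda$ such that, whenever $\omega\cdot s$ is defined, $\omega\lambda\cdot s$ is defined and equals $(\omega\cdot s)\lambda$. In the \emph{regular action} of $S$ on itself, $p\cdot s=ps$ is defined when $\rr(p)\leq\dd(s)$. This action is faithful. The next lemma is a form of the representation extension property (see \cite{Hall78}).

\begin{lemma}\label{induce}
Let $A$ be an inverse subsemigroup of an inverse semigroup $D$, and let $O$ be an $A$-set. There is a $D$-set $\Lambda\supseteq O$, with $A$ acting on $O$ as before, such that every automorphism of the $A$-set $O$ extends to one of the $D$-set $\Lambda$, and every $A$-morphism $\lambda$ from $O$ to the regular $D$-set extends to a $D$-morphism on $\Lambda$.
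\end{lemma}

\begin{proof}
Points at which no element of $A$ is defined are kept as points at which no element of $D$ is defined, so we may ignore them. Call $(\omega,s)\in O\times D$ \emph{allowed} if $\omega\cdot e$ is defined for some $e\in E(A)$ with $e\leq\dd(s)$. For allowed pairs put $(\omega,s)\sim(\omega',s')$ if $\omega\cdot a=\omega'$ for some $a\in A$ with $a\leq ss'^{-1}$. This is an equivalence relation. Let $\Lambda$ be the set of classes, and put $[\omega,s]\cdot t=[\omega,st]$ whenever $(\omega,st)$ is allowed.

If $a$ witnesses $(\omega,s)\sim(\omega',s')$ and $e$ witnesses that $(\omega,st)$ is allowed, then $ea\leq(st)(s't)^{-1}$. So $(\omega',s't)$ is allowed, by $\rr(ea)$, and is equivalent to $(\omega,st)$. Thus the action is well defined, and $t$ acts injectively because $(st)(s't)^{-1}\leq ss'^{-1}$.

Identify $\omega$ with $[\omega,e]$, for any $e\in E(A)$ defined at $\omega$. Distinct points remain distinct, as an element below an idempotent is idempotent. Moreover $[\omega,e]\cdot a$ is defined exactly when $\omega\cdot a$ is, and then equals $[\omega\cdot a,\rr(ea)]$. An automorphism $\alpha$ extends by $[\omega,s]\mapsto[\omega\alpha,s]$, and $\lambda$ extends by $[\omega,s]\mapsto(\omega\lambda)s$. The latter is well defined since a witness $a$ satisfies $as'=\dd(a)s$.
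\end{proof}

\section{Consequences of homogeneity}

The \emph{age} of $S$ is the class of f.g. inverse semigroups that embed in $S$. We use Fra\"iss\'e's Theorem \cite[Chapter 7]{Hodges} in the following form. Let $\KK$ be a non-empty class of f.g. inverse semigroups with countably many isomorphism types, closed under isomorphism and f.g. inverse subsemigroups, and having the amalgamation property (AP). Joint embedding then follows by amalgamating over one idempotent. We call $\KK$ a \emph{Fra\"iss\'e class}. It is the age of a unique HIS, its \emph{limit}, which embeds every countable inverse semigroup whose age lies in $\KK$. The limit of the finite semilattices is the \emph{universal semilattice} $U$.

We need the following known results.
\begin{enumerate}[label=(F\arabic*)]
\item A HIS is Clifford or bisimple. Its semilattice is homogeneous, and its maximal subgroups are isomorphic homogeneous groups \cite[Section 3]{Q}.
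\item A non-trivial homogeneous semilattice is dense and has no maximal or minimal elements. If two incomparable elements have an upper bound, it is isomorphic to $U$ \cite{DKT}.
\item An abelian group is homogeneous if and only if it is divisible, or it is periodic and each primary component is a direct sum of copies of one cyclic or Pr\"ufer group \cite[Theorem 2]{CF}.
\end{enumerate}

Characteristic substructures of a homogeneous structure are homogeneous. In a HIS, two group elements of the same order lie in the same orbit. In particular, \emph{membership of a characteristic subgroup of a homogeneous group depends only on the order of an element}. We use these facts without comment.

For f.g. inverse subsemigroups $A,B$ of a HIS $S$, write $A\succ B$ if they are disjoint and $ab=ba=b$ for all $a\in A$, $b\in B$. The isomorphism type of $A\cup B$ then depends only on those of $A$ and $B$, which gives the first of two basic lemmas.

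\begin{lemma}\label{stack}
If $A\succ B$ and $A'\succ B'$, then any isomorphisms $A\to A'$ and $B\to B'$ extend to a common automorphism of $S$. \qed
\end{lemma}

\begin{lemma}\label{join}
If $f_1,\dots,f_k$ are idempotents with $A\succ\{f_i\}$ for each $i$, then there is an idempotent $f$ with $A\succ\{f\}$ and $f>f_i$ for each $i$.
\end{lemma}

\begin{proof}
The semilattice $Z=\gen{f_1,\dots,f_k}$ satisfies $A\succ Z$, so it lies strictly below an idempotent $e\in A$. An automorphism taking $e$ to $f_1$ takes $Z$ to a copy $Z'$ strictly below $f_1$, and $A\succ Z'$. Some automorphism $\theta$ fixes $A$ pointwise and maps $Z'$ to $Z$. Take $f=f_1\theta$.
\end{proof}

\section{The Clifford case}

\subsection{Images and kernels}

In this subsection $S$ is a Clifford HIS with non-trivial semilattice $Y$ and maximal subgroups $G_e\cong G$. For $f\leq e$ let $K_{e,f}$ be the kernel of $G_e\to G_f$. If $f<e$, and $A\leq K_{e,f}$ and $B\leq G_f$ are f.g., then $A\succ B$. By Lemma~\ref{stack}, the image $I_f=G_ef$ is the same for all $e>f$. As in \cite{Q}, we also consider
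\[
T_e=\bigcup_{f<e}K_{e,f},\qquad K_e=\bigcap_{f<e}K_{e,f},\qquad\text{and we put}\qquad V_e=I_e\cap T_e .
\]
Membership of these subgroups depends only on order, so they correspond to characteristic subgroups $I,T,K,V$ of $G$. Note that $g\in T_e$ if and only if $gf\in T_f$. Every f.g. subgroup of $T_e$ lies in some $K_{e,f}$. As all pairs $f<e$ lie in one orbit, each $K_{e,f}$ with $f<e$ contains a copy of every f.g. subgroup of $T$.

\begin{lemma}\label{lift}
Let $f<e$, and let $b_1,\dots,b_n\in I_f$ satisfy a finite set of group relations. Then they have lifts to $G_e$ which satisfy these relations.
\end{lemma}

\begin{proof}
Take any lifts $a_i$. The values of the relators generate a f.g. subgroup of $K_{e,f}$. By Lemma~\ref{join} it is killed by some $f'$ with $f<f'<e$, so the elements $a_if'$ satisfy the relations. Now apply an automorphism fixing each $b_i$ and sending $f'$ to $e$.
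\end{proof}

In particular, every element of $I_f$ has a lift of the same order, which lies in $I_e$. Hence $I_ef=I_f$, $G=IT$ and $I\cap K=1$, and each connecting morphism induces an isomorphism $G_e/T_e\to G_f/T_f$. The characteristic inverse subsemigroups $\bigcup I_e$ and $\bigcup V_e$ are HISs. Passing to the first lets us assume $G=I$ and $T=V$. Passing to the second lets us assume $G=I=T$.

\begin{lemma}\label{primes}
Every $p$-element $g$ of $G$ lies in $I$ or in $K$. If $V$ has an element of order $p$, then $g\in V$.
\end{lemma}

\begin{proof}
Let $u\in\gen g$ have order $p$. If $u\notin K$, then some image $gf$ with $f<e$ has the same order as $g$, so $g\in I$. If $u\in K$, then $I$ has no element of order $p$, so $g\in K$. If $V$ has an element of order $p$, then $u\in V$ and so $g\in I$. Also some image of $g$ has smaller order, so $g\in T$ by induction.
\end{proof}

Let $G^0$ be the subgroup generated by all $b'b^{-1}$, where $b,b'\in G$ have the same order.

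\begin{lemma}\label{index}
The subgroup $G^0$ contains all squares and all elements of infinite order. If $G^0\neq G$ then it has index $2$ and, for some $k$, its complement consists of the elements of finite order divisible by $2^k$.
\end{lemma}

\begin{proof}
We have $b^2=b(b^{-1})^{-1}$, and $b=b^2b^{-1}$ is a generator if $b$ has odd or infinite order. So an element outside $G^0$ has finite order, and its $2$-part, of order $2^k$ say, also lies outside $G^0$. As $G^0$ is characteristic, no square has order $2^k$. Thus $2^k$ is the largest order of a $2$-element. All elements of order $2^k$ lie in one coset of $G^0$, and the result follows.
\end{proof}

\begin{lemma}\label{central}
Suppose $G=I$. If $f<e$ and $A\leq K_{e,f}$ is f.g., then every element of $G_f^0$ has a lift to $G_e$ which centralises $A$.
\end{lemma}

\begin{proof}
Let $b,b'\in G_f$ have the same order, and let $a$ lift $b$. By Lemma~\ref{stack}, some automorphism fixes $\gen{A,A^a}$ pointwise and sends $b$ to $b'$. It sends $a$ to a lift $a'$ of $b'$ with $x^{a'}=x^a$ for all $x\in A$. So $a'a^{-1}$ lifts $b'b^{-1}$ and centralises $A$.
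\end{proof}

\begin{proposition}\label{abelian}
The group $V$ is abelian.
\end{proposition}

\begin{proof}
We may assume $G=I=T$. By a \emph{kernel} of a f.g. subgroup $A\leq G_e$ we mean a subgroup $A\cap K_{e,f}$. By homogeneity, isomorphisms between f.g. subgroups of $S$ carry kernels to kernels.

\emph{Case 1: $G$ is non-periodic.} Let $B\leq G_e$ be f.g., and let $f<e$ kill $B$. Lifting an element of infinite order by Lemma~\ref{central}, we obtain
\begin{equation}\label{BZ}
\text{an element $c$ of infinite order with $\gen{B,c}=B\times\gen c$, having $B$ as a kernel.}
\end{equation}
For $t\in B$ both $c$ and $tc$ have infinite order. Hence $G^0=G$.

We claim that if $\gen u\times\gen v\leq G_e$ and $u$ has infinite order, then $\gen u$ is a kernel of this group. One example for each order $n$ of $v$ suffices, and \eqref{BZ} gives one for $n=\infty$. Let $n$ be finite. Lift an element of $G_f$ of order $n$ to an element $a$ commuting with some $w\in K_{e,f}$ of infinite order. One of $a$ and $aw$ has infinite order, so $n\ZZ$ is a kernel of $\ZZ$. Now take $A=\gen u\times\gen c\cong\ZZ^2$ in $G_e$. Killing first $u$ and then $c^n$ gives $f_1$ with $A\cap K_{e,f_1}=\gen{u,c^n}$. There is also $f_2$ with $A\cap K_{e,f_2}=\gen c$. By Lemma~\ref{join}, some $f_3$ with $e>f_3>f_1,f_2$ kills $c^n$, and so $A\cap K_{e,f_3}=\gen{c^n}$. Then $Af_3\cong\ZZ\times\ZZ_n$, and $f_1$ shows that $\gen{uf_3}$ is a kernel of it. This proves the claim.

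Suppose $z=[x,y]\neq1$, and take $c$ as in \eqref{BZ} for $B=\gen{x,y}$. By the claim, some idempotent kills $zc$ but not $z$. Passing to the images there, we may assume that $z$ commutes with $x$ and $y$. Take a new $c$ for the new $B$. The claim, applied to $\gen{xc}\times\gen z$, gives an idempotent which kills $xc$ but not $z=[xc,y]$. This is absurd.

\emph{Case 2: $G$ is periodic.} Again $G^0=G$. Otherwise, with $k$ as in Lemma~\ref{index}, take $t\in K_{e,f}$ of order $2^k$, and $a\in G_e$ such that both $a$ and $af$ have order $2^k$. Then $at\in G_e^0$, although $2^k$ divides its order. Taking powers of the lifts in Lemma~\ref{central}, we see that the centraliser of any f.g. subgroup contains elements of every order occurring in $G$.

Suppose $G$ is non-abelian, and let $n$ be the least order of a non-trivial commutator. Images of commutators are commutators, so the only kernels of $\ZZ_n$ are $1$ and $\ZZ_n$. We claim the following.
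\begin{enumerate}[label=(\alph*)]
\item Let $B\leq G_e$ be f.g., let $z\in B$ have order $n$, and let $m$ be a multiple of $n$ occurring as an order in $G$. Then some $c$ of order $m$ centralises $B$ and has $\gen c\cap\gen z=1$.
\item The subgroup $\ZZ_n\times1$ is a kernel of $\ZZ_n\times\ZZ_n$.
\end{enumerate}
Fix $f<e$ and elements $z_1\in K_{e,f}$ and $z_2\in G_e\setminus K_{e,f}$ of order $n$. Automorphisms taking $z$ to $z_i$ take $B$ to subgroups $B_i$ of $G_e$. Let $c$ have order $m$ and centralise $B_1$ and $B_2$. For one value of $i$, one of the groups $\gen{c^{m/n}}$ and $\gen{z_i}$ lies in $K_{e,f}$ and the other meets it trivially. This gives (b), and pulling back from $B_i$ to $B$ gives (a).

Let $z=[x,y]$ have order $n$, and take $c$ from (a) with $B=\gen{x,y}$ and $m=n$. By (b), some idempotent kills $zc$ but not $z$. So we may assume that $z$ commutes with $x$ and $y$. Then $z^j=[x^j,y]$ for all $j$, whence $n$ is a prime $p$. Among all pairs $x,y$ whose commutator $z$ has order $p$ and commutes with both, choose one with the order of $x$ least. This order is a power $p^k$. If $z\in\gen x$, replace $x$ by $xc$, with $c$ from (a) for $m=p^k$. This changes neither $z$ nor the order of $x$, and afterwards $z\notin\gen x$. Now $x^{p^{k-1}}$ and $z$ generate $\ZZ_p\times\ZZ_p$. By (b) we can kill the former without killing the latter, contrary to the choice of $x$.
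\end{proof}

Call an automorphism of an abelian group $V$ a \emph{sign} if it is the identity or inversion, or if $V$ is periodic and it is one of these on each primary component. A sign preserves every subgroup and commutes with every automorphism. Consequently, if $V$ is characteristic in a homogeneous group acting on it by signs, then \emph{the action of an element on $V$ depends only on its order}.

\begin{lemma}\label{signs}
We have $V\cong V\times V$, and $I$ acts on $V$ by signs. If $V$ is periodic and contains an involution, then $I$ centralises $V$.
\end{lemma}

\begin{proof}
We may assume $G=I$, so that $K_{e,f}\leq V_e$. Let $V_0\leq V$ be f.g., and hence finitely presented. There is a copy of $V_0$ in $K_{e,f}$, and by Lemma~\ref{lift} a copy in $V_f$ lifts isomorphically to $V_e$. So $V_0\times V_0$ embeds in $V$, and (F3) gives $V\cong V\times V$.

The centraliser of $v\in K_{e,f}$ contains $K_{e,f}$, and its image contains $G_f^0$ by Lemma~\ref{central}. Hence all squares centralise $V$. Suppose $V$ is periodic and contains an involution. By Lemma~\ref{primes}, each element of finite order is the product of an element of $V$ and a square. An element of infinite order has the same order as its square. So the characteristic subgroup $C_G(V)$ is all of $G$.

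In the remaining cases fix $g\in G_e$. Let $v,v'\in V_e$ have the same order, and let $f<e$ kill both. By Lemma~\ref{stack}, some automorphism sends $v$ to $v'$ and fixes $gf$, and so sends $g$ into $gV_e$. Thus whether $g$ fixes or inverts $v$ depends only on the order of $v$. Now $v^2$ is the product of $vv^g$, which $g$ fixes, and $v(v^g)^{-1}$, which $g$ inverts. If $V$ is non-periodic, it follows that $g$ fixes all, or inverts all, elements of infinite order, and these generate $V$. If $V$ is periodic without involutions, each $p$-component is the direct product of its fixed and inverted parts. These cannot both contain elements of order $p$.
\end{proof}

\begin{lemma}\label{factor}
Suppose $V$ is periodic, and let $C\geq V$ be a characteristic subgroup of $G$ whose derived subgroup $C'$ meets $V$ trivially. Then $V$ is a direct factor of $C$.
\end{lemma}

\begin{proof}
Assume $V\neq1$, and let $\pi$ be the set of prime orders in $V$. If $x$ has infinite order then so does $xv$ for each $v\in V$. As $C'$ is characteristic, it must therefore be periodic. By Lemma~\ref{primes}, $V$ maps isomorphically onto the $\pi$-torsion subgroup of $C/C'$, and it suffices to show that this is a direct factor. This is clear if $C$ is periodic. Otherwise let $x\in C$ have infinite order. Both $x$ and $xv$ have the same order as $x^p$, so both are $p$th powers in $C$. Hence $v$ is a $p$th power in $C/C'$. Thus the $\pi$-torsion subgroup is divisible, and so is a direct factor.
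\end{proof}

\begin{proposition}\label{split}
There are subgroups $J$ and $H$ with $G=(V\rtimes J)\times H$, $I=VJ$ and $T=VH$.
\end{proposition}

\begin{proof}
To find $J$ we may assume $G=I$. The centraliser $C$ of $V$ contains $G^0$, and so has index at most $2$.

Suppose $V$ contains an element $v$ of infinite order. For $g\in C$, one of $g$ and $gv$ has infinite order, so $C=V$. If $G=V$ take $J=1$. Otherwise take $g\in G_e\setminus V_e$ and an idempotent $f$ killing $g^2$. Then $gf$ is an involution outside $V_f$, and it generates a complement.

Suppose $V$ is periodic. Let $v\in V_e$ equal $w(c_1,\dots,c_n)$, where $w$ is a product of commutators and each $c_i$ centralises $V_e$. Let $f<e$ kill $v$. By Lemma~\ref{lift} there are $c_i'\in c_iK_{e,f}$ with $w(c_1',\dots,c_n')=e$. Since $K_{e,f}\leq V_e$ is central in the centraliser, $v=e$. Thus $C'\cap V=1$, and Lemma~\ref{factor} gives a retraction $r\colon C\to V$. If $C=G$, take $J=\ker r$. Otherwise there is a $2$-element $g\notin C$, and $V$ has no involutions by Lemma~\ref{signs}. The retraction
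\[
r'(c)=\bigl(r(c)\,r(c^g)^g\bigr)^{1/2}
\]
commutes with conjugation by $g$ and kills $g^2$. Take $J=\gen g\ker r'$.

We return to the general case to find $H$. If $I=G$ take $H=1$, and if $I=1$ take $H=G$. Assume neither holds. By Lemma~\ref{primes}, $I\times K$ contains all elements of finite order. If some $x\in I$ had infinite order, then $I$ would contain all elements of infinite order, including the coset $xK$. This would force $K=1$ and $I=G$. So $I$ is periodic. If $G$ is periodic, take $H=K$. Otherwise, an element $x$ of infinite order has images of finite order, so a non-trivial power of $x$ lies in $T$. Hence $T$ contains all elements of infinite order, including the coset $xI$. Therefore $I=V$ and $T=G$. As $I$ is now abelian, $G'\leq K$, and Lemma~\ref{factor} gives $G=V\times H$.
\end{proof}

\subsection{Construction and classification}

\begin{definition}
Let $Y$ be a non-trivial homogeneous semilattice, let $I$ and $T$ be characteristic subgroups of a homogeneous group $G$, and put $V=I\cap T$. We call $(Y,G,I,T)$ \emph{admissible} if:
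\begin{enumerate}[label=(A\arabic*)]
\item $G=(V\rtimes J)\times H$ for some subgroups $J,H$ with $I=VJ$ and $T=VH$;
\item $V$ is abelian, $V\cong V\times V$, and $G$ acts on $V$ by signs;
\item $Y\cong U$ if $V\neq1$.
\end{enumerate}
\end{definition}

Assume (A1) and (A2), and write elements of $G$ as triples $(v,j,h)$. Since the action on $V$ depends only on order, each automorphism $\alpha$ of $J$ gives an automorphism $\hat\alpha\colon(v,j,h)\mapsto(v,j\alpha,h)$ of $G$. Also $(V^n\rtimes J)\times H\cong G$ for each $n\geq1$, by an isomorphism which is the identity on $J\times H$.

For a finite semilattice $Z$ and $e\in Z$, put $\dn e=\{x\in Z:x\leq e\}$. Let $P(Z)$ be the Clifford semigroup with semilattice $Z$, maximal subgroups $(V^{\dn e}\rtimes J)\times H$, and connecting morphisms
\[
(v,j,h)\mapsto(v|_{\dn f},j,1)\qquad(f<e).
\]
A \emph{chart} of a Clifford semigroup $B$ is a family of embeddings $\iota_e\colon B_e\to G$ such that
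\[
(bf)\iota_f\in I\quad\text{and}\quad(bf)\iota_f\equiv b\iota_e\pmod T\qquad(f<e,\ b\in B_e).
\]
Let $\KK(Y,G,I,T)$ be the class of f.g. Clifford semigroups which have a chart and whose semilattice embeds in $Y$. The isomorphisms just mentioned form a chart of $P(Z)$.

Conversely, let $B$ have a chart, and write $b\iota_e=(\delta_e(b),\rho(b),\eta(b))$. Then $\rho(bf)=\rho(b)$ and $\eta(bf)=1$ for $f<e$. Each group $B_e$ acts on $V$ through $\rho$, and $\delta_e$ is a \emph{cocycle}: $\delta_e(bb')=\delta_e(b)\cdot\rho(b)\delta_e(b')\rho(b)^{-1}$. Suppose $E(B)$ is a subsemilattice of a finite semilattice $Z$. For $x\in Z$ lying below some member of $E(B)$, let $x^+$ be the least such member. For such $x$ outside $E(B)$, choose any cocycle $\delta_x\colon B_{x^+}\to V$. Then
\begin{equation}\label{embed}
b\mapsto\bigl((\delta_x(bx^+))_{x\leq e},\ \rho(b),\ \eta(b)\bigr)\qquad(b\in B_e)
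\end{equation}
is an embedding of $B$ in $P(Z)$. Indeed, it is a morphism on each $B_e$, it commutes with the connecting morphisms, and the coordinate $x=e$ makes it injective. So $\KK(Y,G,I,T)$ consists of the f.g. inverse semigroups embeddable in some $P(Z)$ with $Z$ in the age of $Y$.

\begin{lemma}\label{cocycle}
Every cocycle $\delta\colon A\to V$ on a f.g. subgroup $A$ of $G$ extends to $G$.
\end{lemma}

\begin{proof}
The semidirect product $V\rtimes G\cong(V^2\rtimes J)\times H$ is isomorphic to $G$, and so is homogeneous. Thus the embedding $(1,a)\mapsto(\delta(a),a)$ extends to an automorphism of it. Let this send $(1,g)$ to $(\delta'(g),g')$. These two elements have the same order, so they act alike on $V^2$. Hence $g$ and $g'$ act alike on $V$, and $\delta'$ is a cocycle extending $\delta$.
\end{proof}

\begin{proposition}\label{fraisse}
If $(Y,G,I,T)$ is admissible, then $\KK(Y,G,I,T)$ is a Fra\"iss\'e class.
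\end{proposition}

\begin{proof}
Only AP needs proof. Let $B_1,B_2$ be members meeting in a f.g. inverse subsemigroup $A$, with charts $\iota^1,\iota^2$. We first make the charts agree on $A$. Let $e_0$ be the least idempotent of $A$. Composing all of $\iota^2$ with one automorphism of $G$, we make them agree on $A_{e_0}$. The two maps $\rho$ then agree on $A$. For each other $e\in E(A)$, take an automorphism $\beta$ of $G$ with $\iota_e^2\beta=\iota_e^1$ on $A_e$. It induces an automorphism $\alpha$ of $J\cong G/T$ fixing $\rho(A_e)$ pointwise. Replace $\iota_e^2$ by $\iota_e^2\beta\hat\alpha^{-1}$. The result is still a chart, and it agrees with $\iota^1$ on $A$.

Put $E_i=E(B_i)$. If $V=1$, let $Z$ be an amalgam of $E_1$ and $E_2$ over $E(A)$ in the age of $Y$. The two embeddings \eqref{embed} into $P(Z)$ then agree on $A$.

If $V\neq1$, let $Z$ be the power set of $E_1\cup E_2$ under intersection. For $\{i,j\}=\{1,2\}$, embed $E_i$ in $Z$ by
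\[
e\mapsto\{x\in E_i:x\leq e\}\cup\{x\in E_j:x\leq a\leq e\text{ for some }a\in E(A)\}.
\]
These embeddings agree on $E(A)$, and their images meet only there. Moreover, if $x\in E_i\setminus E(A)$ lies below a member of $E_j$, then the least such member $a$ belongs to $E(A)$. In that case use Lemma~\ref{cocycle} to choose a cocycle $\delta_x^j$ on $(B_j)_a$ extending the cocycle $c\mapsto\delta_x^i(cx)$ on $A_a$. For $x\notin E_1\cup E_2$ choose trivial cocycles. The two embeddings \eqref{embed} now agree on $A$ in every coordinate.

In either case the two images generate the required amalgam.
\end{proof}

Denote the limit by $\mathcal C(Y,G,I,T)$. It is Clifford, and by comparison of ages its semilattice is $Y$ and its maximal subgroup is $G$. Charts show that the image of its connecting morphisms lies in $I$ and that their kernels lie in $T$. The semigroup $P(Z)$ with $|Z|=2$ has image $I$ and kernel isomorphic to $T$. So the limit has exactly the prescribed subgroups $I$ and $T$.

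\begin{proposition}\label{age}
Let $S,Y,G,I,T$ be as in Subsection 4.1. Then $(Y,G,I,T)$ is admissible, and the age of $S$ is $\KK(Y,G,I,T)$.
\end{proposition}

\begin{proof}
We have already proved (A1) and (A2). Let $Z$ be a finite subsemilattice of $Y$ with least element $e_0$, and choose isomorphisms $\iota_e\colon G_e\to G$ for $e\in Z$. The maps $G_e/T_e\to G_{e_0}/T_{e_0}$ are isomorphisms. So, after composing each $\iota_e$ with a suitable $\hat\alpha$, we have a chart of $\bigcup_{e\in Z}G_e$. Thus the age of $S$ lies in $\KK(Y,G,I,T)$. If $V=1$, then \eqref{embed} maps this union onto $P(Z)$, and we are done.

Let $V\neq1$, and let $Z$ be any finite semilattice with $|Z|\geq2$. Take f.g. subgroups $1\neq V_0\leq V$, $J_0\leq J$ and $H_0\leq H$. Let $P_0$ consist of the elements of $P(Z)$ with coordinates in these subgroups. Every finite subset of $P(Z)$ lies in such a $P_0$. It therefore suffices to embed $P_0$ in $S$, which will prove both (A3) and the reverse inclusion.

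Fix $f<e$ and $x\in Z$, and identify $G_e$ with $G$. Choose a copy of $V_0^{Z\setminus\{x\}}$ in $K_{e,f}$, and lift a copy of $V_0$ isomorphically from $V_f$ to $V_e$. The first copy lies in $V_e$, since membership of $V_e$ depends only on order. As $J_0$ acts by signs, it generates with these two a subgroup $W=V_0^Z\rtimes J_0$ of $I_e$, and $W\cap K_{e,f}=V_0^{Z\setminus\{x\}}$. Permutations of $Z$ induce automorphisms of $W$. So for every $x\in Z$ there is $g_x<e$ with $W\cap K_{e,g_x}=V_0^{Z\setminus\{x\}}$.

By Lemma~\ref{join}, for each $y\in Z$ there is $f_y<e$ which kills $V_0^{\{y\}}$ and lies above all $g_x$ with $x\neq y$. For $z\in Z$ put
\[
e_z=e\prod_{y\not\leq z}f_y .
\]
Then $e_ze_{z'}=e_{zz'}$. Also $e_z$ kills $V_0^{Z\setminus\dn z}$ and lies above $g_x$ for all $x\leq z$. Hence $W\cap K_{e,e_z}=V_0^{Z\setminus\dn z}$. So the $e_z$ are distinct, and $\bigcup_zWe_z$ is a copy of $P_0$ without its $H$-coordinate.

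Finally, for each $z$ use Lemma~\ref{join} to choose $f'<e_z$ above all $e_y$ with $y<z$, and take a copy $H_z$ of $H_0$ in $K_{e_z,f'}$. The subgroups $I$ and $C_G(I)$ are characteristic, $H\cap I=1$ and $H\leq C_G(I)$. By considering orders, $H_z$ centralises $I_{e_z}$ and meets it trivially. Thus $\bigcup_z(We_z\times H_z)\cong P_0$.
\end{proof}

A HIS is determined by its age, so we have proved the following.

\begin{theorem}[Classification of Clifford HISs]\label{main}
A Clifford semigroup is a HIS if and only if it is a homogeneous group or is isomorphic to $\mathcal C(Y,G,I,T)$ for an admissible quadruple. Two admissible quadruples give isomorphic semigroups if and only if their semilattices are isomorphic and some isomorphism between their groups matches the subgroups $I$ and the subgroups $T$. \qed
\end{theorem}

\begin{remark}
The action of $J$ can be non-trivial. Let $V$ be the additive group of a rational vector space of dimension $\aleph_0$, and let $G=V\rtimes\ZZ_2$ with $\ZZ_2$ acting by inversion. Since $V$ is divisible and all involutions are conjugate, $G$ is homogeneous. So $(U,G,G,V)$ is admissible.
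\end{remark}

\section{Commutative inverse semigroups}

The periodic commutative HISs are listed in \cite[Section 5.1]{Q}. Theorem~\ref{main} gives all the others.

\begin{corollary}\label{comm}
The non-periodic commutative HISs which are not groups are exactly the following. Here $G$ is a non-periodic divisible abelian group, $Y$ is a non-trivial homogeneous semilattice, and $V$ is a non-trivial sum of primary components of $G$ with $V\cong V\times V$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mathcal C(Y,G,G,1)$, in which the connecting morphisms are isomorphisms;
\item $\mathcal C(Y,G,1,G)$, in which they are trivial;
\item $\mathcal C(U,G,G,G)$, where $G\cong G\times G$;
\item $\mathcal C(U,G,V,G)$;
\item $\mathcal C(U,G,G,V)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By (F3) the maximal subgroup $G$ is divisible, and the listed quadruples are admissible. Conversely, as $G=IT$, one of $I$ and $T$ contains an element of infinite order, and hence equals $G$. The other is $I\cap T$, a characteristic direct factor of $G$. So it is either $G$ or a sum of primary components.
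\end{proof}

\begin{remark}
The age in (iv) consists of the f.g. commutative inverse semigroups whose maximal subgroups embed in $G$ and whose connecting morphisms have images with orders from $V$. These are the classes $\KK^*[I;K;n]$ of \cite[Section 5.2]{Q}. They are therefore Fra\"iss\'e classes for all $K$ and $n$, which answers \cite[Open Problem 4]{Q}.

Family (v) is missing from the Classification Theorem in that section, where each case has $T=1$ or $T=G$. In (v), the elements whose order is preserved by every connecting morphism include all those of infinite order, but no non-trivial element of $V$. So this set, the \emph{absolute image} of \cite{Q}, is not a subgroup. This answers \cite[Open Problem 2]{Q} negatively, and shows that \cite[Lemma 5.1]{Q} fails in the non-periodic case.
\end{remark}

\section{The bisimple case}

\subsection{Structure}

In this subsection $S$ is a HIS which is not Clifford, with maximal subgroups $G_e$. By (F1) and (F2), $S$ is bisimple and $E(S)$ is dense with no maximal or minimal elements.

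\begin{lemma}\label{zero}
For each f.g. inverse subsemigroup $A$ of $S$ there is an idempotent $z$ with $A\succ\{z\}$.
\end{lemma}

\begin{proof}
Call $x$ \emph{shrinking} if $\rr(x)<\dd(x)$. Such elements generate bicyclic monoids, and so lie in one orbit. Choose idempotents $z<f<f'<e$, and $x$ with $\dd(x)=e$ and $\rr(x)=f$. Every idempotent of $\gen{zx}$ lies below $z$ or $z^x$, and hence strictly below $f$. So both $\{e,f\}\succ\gen{zx}$ and $\{e,f'\}\succ\gen{zx}$. Take an automorphism fixing $e$ and $zx$ and sending $f$ to $f'$, and let $x'$ be the image of $x$. Then $zx'=zx$. The element $u=x'^{-1}x$ has $\dd(u)=f'$ and $\rr(u)=f$, and $u\geq(zx')^{-1}zx=\rr(zx)$. Thus one shrinking element, and hence each, lies above an idempotent.

For any $s\in S$, choose $y$ with $\dd(y)=\rr(s)$ and $\rr(y)<\dd(s)\rr(s)$. Both $y$ and $sy$ are shrinking, so $s=(sy)y^{-1}$ lies above an idempotent. Now choose an idempotent below each generator of $A$, and take $z$ strictly below their product.
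\end{proof}

\begin{lemma}\label{inner}
Let $\phi\colon A\to A'$ be an isomorphism between f.g. inverse subsemigroups with the same identity $e$. Then there is $h\in G_e$ with $a\phi=a^h$ for all $a\in A$.
\end{lemma}

\begin{proof}
Take $z$ with $\gen{A,A'}\succ\{z\}$, and $x$ with $\dd(x)=e$ and $\rr(x)=z$. Then $A\succ A^x$ and $A'\succ A^x$. Some automorphism extends $\phi$ and fixes $A^x$ pointwise. The image $x'$ of $x$ has $\dd(x')=e$ and $\rr(x')=z$, and $a^x=(a\phi)^{x'}$ for all $a\in A$. Take $h=xx'^{-1}$.
\end{proof}

\begin{lemma}\label{move}
We have $E(S)\cong U$. Moreover, every non-identity element of $G_e$ moves some idempotent below $e$ under conjugation.
\end{lemma}

\begin{proof}
Let $B\leq G_e$ be f.g., and choose idempotents $q'<q$ with $B\succ\{q\}$. Lemma~\ref{inner}, applied to $B\cup\{q\}$ and $B\cup\{q'\}$, gives $c\in G_e$ centralising $B$ with $q^c=q'$. No non-trivial power of $c$ fixes $q$, while $B$ does. Hence $\gen{B,c}=B\times\gen c$ with $c$ of infinite order.

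Let $p$ be a prime. By repeating this construction we find $B=\gen{a,b_2,\dots,b_p}\cong\ZZ^p$. Apply it once more to this $B$, and put $b_1=c$. By Lemma~\ref{inner}, some $y_0\in G_e$ permutes $b_1,\dots,b_p$ cyclically. Multiplying $y_0$ by the element constructed for $\gen{y_0,b_1,\dots,b_p}$, we may assume that $\gen{y_0^p,b_1,\dots,b_p}\cong\ZZ^{p+1}$. An automorphism fixing each $b_i$ and sending $y_0^p$ to $a$ then gives $y\in G_e$ with $y^p=a$ and $b_1^y=b_2$.

If $y$ fixed both $q$ and $q'$, then $q=q^{b_2}=q^{y^{-1}b_1y}=q'$. So $y$ moves one of them, say $f$. As $f\leq a=y^p$, the orbit of $f$ under $y$ consists of $p$ incomparable idempotents, all below $a$ and strictly below $e$. By (F2), $E(S)\cong U$. By Lemma~\ref{join} there is an idempotent $g_0\leq a$ above the whole orbit. Then $g=\prod_{i=0}^{p-1}g_0^{y^i}$ is fixed by $y$, lies below $a$, and lies above $f$. So $gy\in G_g$ has order $p$ and moves $f$.

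We have found group elements of infinite order, and of each prime order, which move an idempotent below their identity. By homogeneity all group elements of these orders do so, and each non-identity element of $G_e$ has such a power.
\end{proof}

\begin{theorem}\label{nonclifford}
A HIS which is not Clifford is congruence-free and has semilattice $U$. Every isomorphism between two of its f.g. inverse subsemigroups is conjugation by a group element.
\end{theorem}

\begin{proof}
Every finite subset of $U$ has a strict upper bound. So we may adjoin a common new identity to the two subsemigroups and apply Lemma~\ref{inner}.

A non-trivial idempotent-separating congruence would relate some $h\in G_e\setminus\{e\}$ to $e$. Then $h$ would fix every idempotent below $e$, contrary to Lemma~\ref{move}. Any other non-trivial congruence identifies two comparable idempotents. All pairs $f<e$ are conjugate, so it identifies all idempotents. By Lemma~\ref{zero}, each $s$ satisfies $zs=z$ for some idempotent $z$. Hence $s=\dd(s)s$ is related to $z$, and the congruence is universal.
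\end{proof}

In particular the maximal subgroups are inner ultrahomogeneous in the sense of Rzepecki \cite{Rz}.

\subsection{Existence}

Defining an age by the complexity of word problems is an idea from the theory of existentially closed groups \cite{HS,Ziegler}; see also \cite{Rz}. With Hall's theorem, it answers \cite[Open Problem 1]{Q} negatively.

\begin{proposition}\label{exist}
Every countable inverse semigroup $R$ embeds in a non-Clifford HIS.
\end{proposition}

\begin{proof}
Let $N\subseteq\NN$ code the operations of $R$, and let $\KK$ be the class of f.g. inverse semigroups whose word problem is recursively enumerable in $N$. It has countably many isomorphism types. It is closed under f.g. inverse subsemigroups and under free products amalgamating them. By Theorem~\ref{hall} it is a Fra\"iss\'e class. It contains the age of $R$ and the bicyclic monoid, so its limit is as required.
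\end{proof}

\subsection{Maximal subgroups do not determine a HIS}

We shall construct two Fra\"iss\'e classes containing the same groups. In the first, each group $\Gamma$ occurs together with $\Gamma\times\{0,1\}$, where $\{0,1\}$ is the two-element semilattice. In the second, certain groups never do. The main step is a refinement of Theorem~\ref{hall}.

\begin{definition}
A congruence $\kappa$ on an inverse semigroup is \emph{thin} if it separates idempotents, and $ga=gb$ whenever $a\mathrel\kappa b$ and $g$ is an idempotent with $g<\dd(a)$.
\end{definition}

Thinness passes to smaller congruences and to inverse subsemigroups. Every congruence on a group is thin.

\begin{lemma}\label{thin}
Let $B_1,B_2$ meet in a common inverse subsemigroup $A$, and let $\kappa_1,\kappa_2$ be thin congruences on them with the same restriction to $A$. Denote the quotients by $\bar B_1,\bar B_2,\bar A$, and let
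\[
\pi\colon Q=B_1*_AB_2\longrightarrow\bar Q=\bar B_1*_{\bar A}\bar B_2
\]
be the natural map. Then $\pi$ factors through a quotient $D$ of $Q$ such that $B_1$ and $B_2$ embed in $D$ and the kernel of $D\to\bar Q$ is thin.
\end{lemma}

\begin{proof}
We first construct a $Q$-set. In the regular action of $Q$, the set $\Omega_i=\{p\in Q:\rr(p)\in B_i\}$ is invariant under $B_i$, which acts faithfully on it. By Theorem~\ref{hall}, $\Omega_1\cap\Omega_2$ consists of the $p$ with $\rr(p)\in A$. The sets $O_1=\Omega_1\setminus\Omega_2$ and $O_2=\Omega_2\setminus\Omega_1$ are $A$-invariant. If $p\in O_i$ and $p\cdot a$ is defined, with $a\in A$, then $\rr(p)<\dd(a)$ in $B_i$. By thinness, $O=O_1\cup O_2$ is therefore an $\bar A$-set. Let $\Lambda\supseteq O$ be the $\bar Q$-set given by Lemma~\ref{induce}. Identifying $O$ with $O\times\{0\}$, put
\[
\Omega=\Omega_1\cup\Omega_2\cup(\Lambda\times\NN),\qquad\NN=\{0,1,2,\dots\}.
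\]
Let $\bar Q$ act on the first coordinate of $\Lambda\times\NN$. Define $\sigma_i\colon\Lambda\times\NN\to\Omega\setminus\Omega_i$ by sending $(x,k)$ to $(x,k+1)$ if $x\in O_i$, and fixing all other points. This is an isomorphism of $A$-sets. Let $B_i$ act regularly on $\Omega_i$, and on $\Omega\setminus\Omega_i$ by transporting the action of $\bar B_i$ along $\sigma_i$. The two actions agree on $A$, so $Q$ acts on $\Omega$.

By Lemma~\ref{induce}, $\pi|_O$ extends to a morphism from $\Lambda$ to the regular $\bar Q$-set. Use it on the first coordinate of $\Lambda\times\NN$, and use $\pi$ on $\Omega_1\cup\Omega_2$. The resulting map $\lambda\colon\Omega\to\bar Q$ is unchanged by the $\sigma_i$, and so is a morphism of $Q$-sets.

Let $D$ be the image of $Q$ in the direct product of $\bar Q$ and the symmetric inverse monoid on $\Omega$. Each $B_i$ embeds in $D$, and the kernel of $D\to\bar Q$ is generated by $\kappa_1\cup\kappa_2$. Let $a\mathrel{\kappa_i}b$. Then $a$ and $b$ have the same domain in $\Omega$, and by thinness
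\begin{equation}\label{critical}
\omega\cdot a\neq\omega\cdot b\quad\Longrightarrow\quad\omega\in\Omega_i\text{ and }\rr(\omega)=\dd(a).
\end{equation}

For such a point $\omega$, we have $\omega b=t\omega a$ in $Q$ for some $t\in Q_{\dd(\omega)}$. Multiply each $p\in Q$ with $\dd(p)=\dd(\omega)$ on the left by $t$, and fix all other elements of $Q$. This automorphism of the regular $Q$-set preserves $\rr$, and hence each $\Omega_j$ and $O_j$. By Lemma~\ref{induce} it extends from $O$ to $\Lambda$, and the induced map of $\Lambda\times\NN$ commutes with each $\sigma_j$. We obtain an automorphism of the $Q$-set $\Omega$ taking $\omega\cdot a$ to $\omega\cdot b$. So each idempotent $g$ of $Q$ is defined at both of these points or at neither. It follows that $aga^{-1}=bgb^{-1}$ in $D$, that is, $a\mathrel\mu b$ in $D$. Hence the kernel of $D\to\bar Q$ separates idempotents.

It remains to show that $gu$ and $gv$ act alike on $\Omega$ whenever $u\pi=v\pi$, $g\in E(Q)$ and $g\pi<\dd(u)\pi$. We may assume that $u=sat$ and $v=sbt$, where $a\mathrel{\kappa_i}b$ and $s,t\in Q^1$. By the previous paragraph, $u$ and $v$ are defined wherever $g$ is. Suppose they differ at such a point $\omega$. By \eqref{critical}, the point $\omega\cdot s$ has $\rr((\omega\cdot s)\lambda)=\dd(a)\pi$. As $g^s$ is defined at $\omega\cdot s$ and $\lambda$ is a morphism, $\dd(a)\pi\leq(g^s)\pi$. Therefore
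\[
\dd(u)\pi\leq(s\,\dd(a)\,s^{-1})\pi\leq g\pi,
\]
a contradiction.
\end{proof}

We now need a class whose members carry canonical congruences. A \emph{scheme} on a finite alphabet is an arithmetical set $\Phi$ of pairs $(\varrho,F)$, where $\varrho$ is a relation between inverse semigroup words and $F\subseteq\NN$ is finite. For $N\subseteq\NN$, let $\Phi[N]$ be the inverse semigroup presented by those $\varrho$ with $(\varrho,F)\in\Phi$ for some $F\subseteq N$. A relation holds in $\Phi[N]$ if and only if it holds in $\Phi[F]$ for some finite $F\subseteq N$. For finite or cofinite $N$, the word problem of $\Phi[N]$ is arithmetical, uniformly in $N$. Consequently, for any finite list of words there is a scheme $\Psi$ such that, for all $N$, these words generate $\Psi[N]$ inside $\Phi[N]$.

Identify subsets of $\NN$ with binary sequences. Fix an \emph{arithmetically generic} set $X$. This means that, for each arithmetical set $\Sigma$ of finite strings, some initial segment of $X$ either lies in $\Sigma$ or has no extension in $\Sigma$. Such sets are comeagre and have infinite complement. Put $X_n=X\cup\{n,n+1,\dots\}$. The next argument is familiar from the study of enumeration degrees of generic sets (compare \cite{Cop}).

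\begin{lemma}\label{generic}
If $\Phi[X]$ and $\Psi[X]$ satisfy the same relations, then so do $\Phi[X_n]$ and $\Psi[X_n]$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of strings $\tau$ such that some relation holds in $\Phi[\tau000\cdots]$ but fails in $\Psi[\tau111\cdots]$. No initial segment of $X$ lies in $\Sigma$, so one of them, $\sigma$, has no extension in $\Sigma$. Let $n\geq|\sigma|$. A relation of $\Phi[X_n]$ holds in $\Phi[\tau000\cdots]$ for some initial segment $\tau$ of $X_n$ of length at least $n$. Since $\tau$ extends $\sigma$, the relation holds in $\Psi[\tau111\cdots]=\Psi[X_n]$. The converse is symmetric.
\end{proof}

Let $\KK_1$ be the class of inverse semigroups isomorphic to some $\Phi[X]$. It is a Fra\"iss\'e class, as in Proposition~\ref{exist}. For $B=\Phi[X]$, let $\kappa_n^B$ be the kernel of $\Phi[X]\to\Phi[X_n]$. These congruences decrease with $n$. By Lemma~\ref{generic}, if $A\in\KK_1$ is embedded in $B$, then $\kappa_n^B$ restricts to $\kappa_n^A$ for all large $n$, whichever schemes are used. Let $\KK_2$ consist of those $B\in\KK_1$ for which $\kappa_n^B$ is thin for all large $n$.

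\begin{proposition}\label{K2}
The class $\KK_2$ is a Fra\"iss\'e class.
\end{proposition}

\begin{proof}
Only AP remains to be proved. Let $B_i=\Phi_i[X]\in\KK_2$, on disjoint alphabets, meet in a f.g. inverse subsemigroup $A$. Choose $n$ so large that the congruences $\kappa_n^{B_i}$ are thin and agree on $A$, and adopt the notation of Lemma~\ref{thin}. Combine $\Phi_1$ and $\Phi_2$ with the finitely many relations identifying the generators of $A$. This gives a scheme $\Theta_0$ with $\Theta_0[X]=Q$ and $\Theta_0[X_n]=\bar Q$.

Form $\Theta$ by adding the following relations, each paired with $F=\emptyset$. For all words $u,v$ equal in $\bar Q$, add $uu^{-1}=vv^{-1}$. Also add $gu=gv$ for each word $g=ww^{-1}$ with $g<uu^{-1}$ in $\bar Q$. Since $\bar Q$ has arithmetical word problem, $\Theta$ is a scheme.

The new relations hold in $\bar Q$, so $\Theta[X_n]=\bar Q$. They make the kernel of $\Theta[X]\to\bar Q$ thin, so $\Theta[X]\in\KK_2$. They also hold in the semigroup $D$ of Lemma~\ref{thin}, which is therefore a quotient of $\Theta[X]$. Hence $B_1$ and $B_2$ embed in $\Theta[X]$, and agree there on $A$.
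\end{proof}

\begin{theorem}\label{two}
There are $2^{\aleph_0}$ pairwise non-isomorphic groups, each of which is the maximal subgroup of two non-isomorphic non-Clifford HISs. All of these HISs have semilattice $U$.
\end{theorem}

\begin{proof}
Let $S_i$ be the limit of $\KK_i$. Both classes contain the bicyclic monoid, so neither limit is Clifford, and both have semilattice $U$ by Theorem~\ref{nonclifford}. The two classes contain the same groups. So the maximal subgroups of $S_1$ and $S_2$ are homogeneous groups with the same age, and are isomorphic.

For $N\subseteq\NN$ let
\[
\Gamma_N=\langle a,b,c,d\mid a^{-k}ba^k=c^{-k}dc^k\ \ (k\in N)\rangle .
\]
This is an amalgamated product of two free groups, in which the $k$th relation holds if and only if $k\in N$. There is a scheme $\Phi$ with $\Phi[N]=\Gamma_N\times\{0,1\}$ for all $N$. As $X$ has infinite complement, each map $\Gamma_X\to\Gamma_{X_n}$ has some $w\neq1$ in its kernel. Then $\kappa_n$ relates $(w,1)$ and $(1,1)$, but their products with the smaller idempotent $(1,0)$ are distinct. So $\Gamma_X\times\{0,1\}$ lies in $\KK_1$ but not in $\KK_2$, and $S_1\not\cong S_2$.

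Finally, the common maximal subgroup contains $\Gamma_X$, and $X$ can be read off from four of its elements. So each countable group arises from only countably many of the $2^{\aleph_0}$ generic sets $X$.
\end{proof}

\begin{open}
Which groups are maximal subgroups of non-Clifford HISs? Can one group occur in more than two of them?
\end{open}

\end{document}
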